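# Sharp norm thresholds for uniform convergence of operator semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobrick and Glück proved that a contractive semigroup on a real AM-space or a real $L^p$-space, $p\ne2$, converges in operator norm if it contains a quasi-compact operator. No time regularity is needed. We replace contractivity by the optimal norm bound, on every real Banach space. On AM-spaces and on $L^1$ it suffices that the time average of the norms is below $4/\pi$. Under the same sharp bounds we prove a zero–two law without positivity and characterise convergence to limits of arbitrary rank. For contractive and almost contractive semigroups we also weaken quasi-compactness to a condition at the single spectral point $1$.

## 1. Introduction

All Banach spaces are real and non-zero. Spectra refer to the complexification, and $\mathbb T$ is the unit circle. A *semigroup* is a bounded family $T=(T_s)_{s\ge0}$ of operators with $T_0=I$ and $T_{s+t}=T_sT_t$. No continuity or measurability in $s$ is assumed unless stated. *Convergence* means operator norm convergence as $s\to\infty$. An operator is *quasi-compact* if one of its powers has distance less than $1$ from a compact operator.

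We say that $E$ is *of class $p$* if $1\le p<\infty$ and $E$ is an $L^p$-space over an arbitrary measure space, or if $p=\infty$ and $E$ is an AM-space, such as $L^\infty$ or $C_b(X)$.

### Known results

**Theorem** (Dobrick–Glück [2, Theorem 1.1]). *A contractive semigroup on a space of class $p\neq2$ converges to a finite rank projection if and only if some $T_{s_0}$ is quasi-compact.*

They prove this more generally on spaces that contain no contractively complemented Euclidean plane [2, Corollary 4.6]. For limits of infinite rank, their spectral criterion assumes strong continuity at some time, and that every unimodular spectral value of every $T_s$ is a pole [2, Corollary 4.4 and the comment after Corollary 4.6].

The link between Euclidean planes and the peripheral spectrum of contractions goes back to Krasnosel'skiĭ and Lyubich; see [11] and the account in [4]. Glück [4] developed it for $C_0$-semigroups. In particular, he showed that an eventually norm continuous contraction semigroup on $L^p$, $p\notin\{1,2,\infty\}$, converges strongly. He also allows asymptotic forms of contractivity, but the constant is still $1$.

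More recently, Glück, Hermle and Kreidler [5] developed a spectral theory for bounded representations without time regularity. They showed that a *positive*, uniformly mean ergodic representation with finite-dimensional fixed space is quasi-compact. The classical zero–two laws (see [8, 12]) also concern positive operators.

### New results

We measure the size of a semigroup in two ways:
$$M(T)=\inf_t\sup_s\|T_{s+t}\|=\limsup_{s\to\infty}\|T_s\|,\qquad m(T)=\sup_a\,\inf_t\sum_s a(s)\|T_{s+t}\|.$$
Here $a$ runs over the finitely supported probability measures on $[0,\infty)$. Clearly $m(T)\le M(T)$. The number $m(T)$ is a lower time average that needs no measurability. If $s\mapsto\|T_s\|$ is measurable, averaging over $t\in[0,R]$ gives
$$m(T)\le\liminf_{R\to\infty}\frac1R\int_0^R\|T_s\|\,ds.$$

Let $\ell_2^2$ be the Euclidean plane and put
$$\kappa(E)=\inf\{\|A\|\|B\|:\ A\colon\ell_2^2\to E,\ B\colon E\to\ell_2^2,\ BA=I\}.$$
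Norms of $2\pi$-periodic functions refer to $d\theta/2\pi$, and $p'$ is the conjugate exponent. Put
$$c_p=\|\cos\|_p,\qquad \kappa_p=2c_pc_{p'}.$$
The equality case of Hölder's inequality shows that $\kappa_p>1$ for $p\ne2$. In particular $\kappa_1=\kappa_\infty=4/\pi$. These factorisation constants are classical [6, 7].

Call $T$ **subcritical** if at least one of the following holds:

- $M(T)<\kappa(E)$;
- $E$ is of class $p$ and $m(T)<\kappa_p$.

Every contractive semigroup on a space of class $p\ne2$ is subcritical.

**Theorem A.** *A subcritical semigroup converges to a finite rank projection if and only if some $T_{s_0}$ is quasi-compact.*

The next theorem has no compactness assumption. Only its last part uses a regularity condition:

**(M)** There is $t_0\ge0$ such that $s\mapsto\|T_{t_0}Q(T_s)\|$ is Lebesgue measurable on $(0,\infty)$ for every real polynomial $Q$.

Condition (M) holds if $s\mapsto\langle T_sx,x'\rangle$ is continuous on $(t_0,\infty)$ for all $x\in E$ and all $x'$ in a $1$-norming set, because the functions in (M) are then lower semicontinuous. This covers semigroups that are strongly continuous at one time. It also covers the pointwise continuous parabolic semigroups on $C_b$ in [2, Section 5].

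**Theorem B.** *Let $T$ be subcritical and put $\Delta(h)=\inf_{t\ge0}\|T_{t+h}-T_t\|$.*

1. *Exactly one of the following holds.*
   - *(Zero) $\lim_{t\to\infty}\|T_{t+h}-T_t\|=0$ for every $h\geq 0$.*
   - *(Two) $\sup_{h\in J}\Delta(h)\ge2$ for every measurable $J\subseteq[0,\infty)$ of positive measure.*
2. *$T$ converges if and only if $I-T_{s_0}$ has closed range for some $s_0>0$ and $\sup_J\Delta<2$ for some $J$ of positive measure.*
3. *Assume (M). In case (Two), $\mathbb T\subseteq\sigma(T_s)$ for almost every $s$. Moreover, $T$ converges if and only if the set of $s$ for which $I-T_s$ has closed range is not a null set.*

Below a second threshold, conditions at the point $1$ suffice even without (M). Theorem C applies in particular to all semigroups in the Dobrick–Glück theorem.

**Theorem C.** *For $p\ne2$ there is a constant $\mu_p>1$, given by (4) below, with $\mu_1=\mu_\infty\ge1/\cos(\pi/10)$, such that the following hold whenever $E$ is of class $p$ and $m(T)<\mu_p$.*

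1. *For each $s>0$, the set $\sigma(T_s)\cap\mathbb T$ is either $\mathbb T$ or a finite set of roots of unity.*
2. *$T$ converges to a finite rank projection if and only if, for some $s_0>0$, all the operators $I-T_{ns_0}$, $n\ge1$, are Fredholm.*
3. *$T$ converges if and only if it has no non-constant periodic orbit and, for some $s_0>0$, all the operators $I-T_{ns_0}$, $n\geq1$, have closed range.*

We do not claim that $\mu_p$ is optimal. The thresholds in Theorems A and B are optimal, in the following sense.

**Theorem D.**

1. *Let $\dim E\ge2$ and $c>\kappa(E)$. There is a non-convergent semigroup on $E$ with $\sup_s\|T_s\|\le c$ that is Lipschitz continuous and of rank two on $(0,\infty)$. It violates the conclusions of Theorem A and of each part of Theorem B. On $L^p(\mathbb T)$ one can take $c=\kappa_p$, and on $C(\mathbb T)$ one can take $c=4/\pi$.*
2. *If $E$ is of class $p$, then $\kappa(E)\ge\kappa_p$, with equality if $\dim E=\infty$.*
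3. *For $n\ge2$, $\ \kappa(\ell_\infty^n)=\kappa(\ell_1^n)=\dfrac{2}{n\sin(\pi/2n)}$.*

The main step is Section 3. There we show that, below the thresholds, each character in the unitary spectrum has a higher odd power in the unitary spectrum.

### Results used

Besides standard Banach algebra and Banach lattice theory, we use three theorems. In the first two, $U$ is a power-bounded operator.

- **Katznelson–Tzafriri [8].** If $\sigma(U)\cap\mathbb T\subseteq\{1\}$, then $\|U^n(I-U)\|\to0$.
- **Lin [10].** If $I-U$ has closed range, then $E=\ker(I-U)\oplus(I-U)E$. Hence $I-U$ is invertible on its range, and $1$ is not an accumulation point of $\sigma(U)$.
- **Furstenberg [3, Part IV]; see also [1].** A closed subset of $\mathbb T$ that is mapped into itself by $\lambda\mapsto\lambda^3$ and by $\lambda\mapsto\lambda^5$ is finite or equal to $\mathbb T$.

## 2. The unitary spectrum

In Sections 2 and 3, $T$ is a bounded representation of an arbitrary commutative monoid $(S,+)$, and $C=\sup_s\|T_s\|$. The numbers $M(T)$, $m(T)$ and subcriticality are defined by the same formulas.

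Give the complexification $E_{\mathbb C}$ the norm $\|z\|=\max_{\zeta\in\mathbb T}\|\operatorname{Re}(\zeta z)\|$. Real vectors, functionals and operators keep their norms. Let $\mathcal A$ be the closed complex algebra generated by the $T_s$. Every algebra character $\phi$ of $\mathcal A$ satisfies $|\phi(T_s)|\le1$.

A *unitary character* is a monoid homomorphism $\chi\colon S\to\mathbb T$. The *unitary spectrum* $\Sigma=\Sigma(T)$ consists of the unitary characters of the form $\chi(s)=\phi(T_s)$.

For a unitary character $\chi$ and a finitely supported probability $a$ on $S$, write
$$T(a,\chi)=\sum_sa(s)\overline{\chi(s)}\,T_s.$$
Then
$$T(a*b,\chi)=T(a,\chi)\,T(b,\chi),\qquad\|T(a,\chi)\|\le C.\tag{1}$$

The following facts are standard; compare [5, Section 2].

**Lemma 1.** *Let $\chi$ be a unitary character and $\varepsilon>0$.*

(a) *If $\chi\notin\Sigma$, then $\|T(a,\chi)\|\le\varepsilon$ for some $a$.*

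(b) *If $\chi\in\Sigma$ and $F\subseteq S$ is finite, there is a unit vector $z\in E_{\mathbb C}$ with $\|T_sz-\chi(s)z\|\le\varepsilon$ for all $s\in F$.*

(c) *If $S=[0,\infty)$ or $S=\mathbb N_0$, and $s>0$, then $\sigma(T_s)\cap\mathbb T=\{\psi(s):\psi\in\Sigma\}$.*

*Proof.* (a) By compactness of the Gelfand space, there are $s_1,\dots,s_k$ such that each $\phi$ satisfies $\phi(T_{s_j})\ne\chi(s_j)$ for some $j$. Let $b$ be the convolution of the measures $\frac12(\delta_0+\delta_{s_j})$. For every $\phi$,
$$|\phi(T(b,\chi))|=\prod_j\tfrac12\bigl|1+\overline{\chi(s_j)}\phi(T_{s_j})\bigr|<1.$$
So $T(b,\chi)$ has spectral radius less than $1$. Take for $a$ a high convolution power of $b$.

(b) Let $a$ be the convolution, over $s\in F$, of the measures $\frac1N\sum_{j=0}^{N-1}\delta_{js}$. Put $W=T(a,\chi)$. If $\chi=\phi\circ T$, then $\phi(W)=1$, so $\|W\|\ge1$. Telescoping gives $\|(T_s-\chi(s))W\|\le2C/N$ for $s\in F$. Choose $N$ large and a unit vector $w$ with $\|Ww\|\ge\frac12$. Take $z=Ww/\|Ww\|$.

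(c) The spectrum of $T_s$ in $\mathcal A$ contains $\sigma(T_s)$. Its unimodular points are boundary points, so they belong to $\sigma(T_s)$. Suppose that $|\phi(T_s)|=1$ and $t\in S$. Write $t+u=ns$ with $u\in S$ and $n\in\mathbb N$. Then $|\phi(T_t)|\,|\phi(T_u)|=1$, so $|\phi(T_t)|=1$. Thus $\phi\circ T$ is unitary. ∎

We will use (a) in a simultaneous form. By (1), convolving several measures produces one $a$ that meets finitely many requirements of type (a), even for different representations. We can also arrange that all translates $a*\delta_t$ meet them.

## 3. Small norms force odd powers

### 3.1 Arbitrary Banach spaces

Passing to odd multiples in order to isolate one conjugate pair of eigenvalues is an idea from [4]. We use it quantitatively and without exact eigenvectors.

**Proposition 2.** *Suppose that $\chi\in\Sigma$ and that $\chi^n\notin\Sigma$ for all odd $n\ge3$. Then $\kappa(E)\le M(T)$.*

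*Proof.* Write $M=M(T)$. We have $\chi^j\ne1$ for all $j\ge1$, since otherwise $\chi^{2j+1}=\chi\in\Sigma$.

Fix $N\ge2$ and $0<\varepsilon<\frac13$. Apply Lemma 1(a) to $T$ and to the trivial representation on $\mathbb R$, and then translate. This gives a finitely supported probability $a$ such that

- $\|T(a,\chi^n)\|\le\varepsilon$ for odd $n$ with $3\le n\le N$;
- $\bigl|\sum_sa(s)\chi(s)^{-j}\bigr|\le\varepsilon$ for $1\le j\le N$;
- $\|T_s\|\le M+\varepsilon$ on the support of $a$.

Choose $z$ by Lemma 1(b), with $F$ the support of $a$. After multiplying $z$ by a unimodular scalar, we have $\|\operatorname{Re}z\|=1$. Choose $x'\in E'$ of norm $1$ with $\langle\operatorname{Re}z,x'\rangle=1$. Since $|\langle z,x'\rangle|\le1$, it follows that $\langle z,x'\rangle=1$.

Identify $\ell_2^2$ with $\mathbb C$ and define real-linear maps
$$Aw=\operatorname{Re}(wz),\qquad Bx=2\langle T(a,\chi)x,x'\rangle.$$
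Then $\|A\|=1$.

*The product $BA$.* On the support of $a$, the number $\langle T_sAw,x'\rangle$ differs from $\operatorname{Re}(w\chi(s))$ by at most $\varepsilon|w|$. Moreover,
$$2\sum_sa(s)\overline{\chi(s)}\operatorname{Re}(w\chi(s))=w+\bar w\sum_sa(s)\chi(s)^{-2}.$$
Hence $\|BA-I\|\le3\varepsilon$.

*The norm of $B$.* Put $\rho_n=1-\frac n{N+1}$. The Fejér kernel $K(\zeta)=1+2\operatorname{Re}\sum_{n=1}^N\rho_n\zeta^n$ is non-negative on $\mathbb T$. Its odd part $k(\zeta)=\frac12(K(\zeta)-K(-\zeta))$ is therefore dominated by its even part:
$$k(\zeta)=2\operatorname{Re}\sum_{n\text{ odd}}\rho_n\zeta^n,\qquad|k(\zeta)|\le1+2\operatorname{Re}\sum_{n\text{ even}}\rho_n\zeta^n,$$
where $1\le n\le N$ in both sums. For a unit vector $x\in E$ and $\zeta\in\mathbb T$, consider
$$L=\sum_sa(s)\,k\bigl(\zeta\overline{\chi(s)}\bigr)\langle T_sx,x'\rangle
=2\operatorname{Re}\sum_{n\text{ odd}}\rho_n\zeta^n\langle T(a,\chi^n)x,x'\rangle.$$
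The first expression gives $|L|\le(M+\varepsilon)(1+N\varepsilon)$. The second gives $|L-\rho_1\operatorname{Re}(\zeta Bx)|\le N\varepsilon$. Taking suprema over $x$ and $\zeta$,
$$\|B\|\le\frac{N+1}N\bigl((M+\varepsilon)(1+N\varepsilon)+N\varepsilon\bigr).$$

The map $(BA)^{-1}B$ is a left inverse of $A$, so $\kappa(E)\le\|B\|/(1-3\varepsilon)$. Let $\varepsilon\to0$ and then $N\to\infty$. ∎

### 3.2 Spaces of class $p$

On these spaces we prove a transference inequality that involves only the mean norm. The test vectors are built from the functions $re^{in\omega}$ familiar from Perron–Frobenius theory, but positivity of $T$ is not used.

Let $\mathcal P$ be the space of finite real sums $f(\theta)=\sum_{n\ge1\text{ odd}}f_n\cos n\theta$.

**Proposition 3.** *Let $E$ be of class $p$, let $\chi\in\Sigma$, and let $f,g\in\mathcal P$. Suppose that $f_ng_n=0$ for every odd $n\ge3$ with $\chi^n\in\Sigma$. Then*
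$$\tfrac12|f_1g_1|\le m(T)\,\|f\|_p\|g\|_{p'}.\tag{2}$$

*Proof.* If $p=\infty$, then $E'$ is isometrically an $L^1$-space by Kakutani's theorem. The adjoint representation has the same norms. It also has the same unitary spectrum, because taking adjoints is an isomorphism of the generated algebras. So this case follows from the case $p=1$ with $f$ and $g$ interchanged.

Now let $E=L^p(\Omega,\nu)$ with $p<\infty$. On $E_{\mathbb C}$ we use the usual complex $L^p$-norm. Lemma 1 is unaffected by this equivalent renorming. The symbol $\|T_s\|$ still means the norm on the real space, and $\langle\cdot,\cdot\rangle$ is the bilinear pairing.

Fix $\varepsilon>0$. By Lemma 1(a) and the definition of $m(T)$, there is $a$ such that
$$\sum_sa(s)\|T_s\|\le m(T)+\varepsilon$$
and $\|T(a,\chi^n)\|\le\varepsilon$ for every odd $n\ge3$ with $f_ng_n\ne0$. By Lemma 1(b), there is a unit vector $z$ with $\|T(a,\chi)z-z\|\le\varepsilon$.

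Write $z=re^{i\omega}$ with real measurable functions $r\ge0$ and $\omega$. Put
$$z_n=re^{in\omega},\qquad w_n=r^{p-1}e^{-in\omega},$$
where $r^0=1$. Then $\|z_n\|_p=\|w_n\|_{p'}=1$ and $\langle z_1,w_1\rangle=1$.

For $\theta\in\mathbb R$ define the real functions
$$x_\theta=r\,f(\omega+\theta),\qquad y_\theta=r^{p-1}g(\omega+\theta).$$
Fubini's theorem for the probability measure $r^p\,d\nu$ gives
$$\int_0^{2\pi}\|x_\theta\|_p^p\,\frac{d\theta}{2\pi}=\|f\|_p^p,\qquad\int_0^{2\pi}\|y_\theta\|_{p'}^{p'}\,\frac{d\theta}{2\pi}=\|g\|_{p'}^{p'}.$$
For $p=1$ the second identity is replaced by $\|y_\theta\|_\infty\le\|g\|_\infty$.

Write $\chi(s)=e^{i\gamma_s}$ and set
$$H(s)=\int_0^{2\pi}\langle T_sx_\theta,\,y_{\theta+\gamma_s}\rangle\,\frac{d\theta}{2\pi}.$$
Hölder's inequality gives $|H(s)|\le\|T_s\|\,\|f\|_p\|g\|_{p'}$. On the other hand, summing over odd $n\in\mathbb Z$,
$$x_\theta=\tfrac12\sum_nf_{|n|}e^{in\theta}z_n,\qquad y_\theta=\tfrac12\sum_ng_{|n|}e^{-in\theta}w_n.$$
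Integrating in $\theta$ and combining conjugate terms, we obtain
$$\sum_sa(s)H(s)=\frac12\sum_{n\ge1\text{ odd}}f_ng_n\operatorname{Re}\langle T(a,\chi^n)z_n,w_n\rangle.$$
The pairing for $n=1$ is within $\varepsilon$ of $1$. Every other pairing with $f_ng_n\ne0$ has modulus at most $\varepsilon$. Therefore
$$\tfrac12|f_1g_1|\le(m(T)+\varepsilon)\|f\|_p\|g\|_{p'}+\frac\varepsilon2\sum_n|f_ng_n|.$$
Let $\varepsilon\to0$. ∎

To choose $f$ and $g$, note that for $1\le q\le\infty$,
$$\sup\{f_1/2:\ f\in\mathcal P,\ \|f\|_q\le1\}=c_{q'}.\tag{3}$$
Indeed, $f_1/2=\int f\cos\theta\,\frac{d\theta}{2\pi}$. The supremum of this integral over the whole unit ball of $L^q$ is $c_{q'}$. Averaging $f(\theta)$, $f(-\theta)$, $-f(\pi+\theta)$ and $-f(\pi-\theta)$ preserves the integral and does not increase the norm. The Fejér means of this average belong to $\mathcal P$, have no larger norm, and give the same integral in the limit.

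For odd $n\ge3$ define
$$d_{q,n}=\min_{b\in\mathbb R}\|\cos\theta+b\cos n\theta\|_q,\qquad\mu_{p,n}=\max_{q\in\{p,p'\}}\frac{c_q}{d_{q,n}},\qquad\mu_p=\min\{\mu_{p,3},\mu_{p,5}\}.\tag{4}$$

**Lemma 4.** *If $p\ne2$, then $\mu_{p,n}>1$. Moreover, $\mu_{1,n}=\mu_{\infty,n}\ge1/\cos(\pi/2n)$.*

*Proof.* Let $q=\min\{p,p'\}\in[1,2)$. The derivative of $b\mapsto\|\cos\theta+b\cos n\theta\|_q^q$ at $0$ is $\frac{2q}\pi I_n$, where
$$I_n=\int_0^{\pi/2}\cos^{q-1}\theta\,\cos n\theta\,d\theta.$$
Integrating the derivative of $\cos^q\theta\,\sin((n+1)\theta)$ over $[0,\pi/2]$ gives
$$(n+1+q)I_{n+2}=(q-1-n)I_n.$$
Since $I_1>0$ and $q<2$, we have $I_n\ne0$ for all odd $n\geq 1$. So $b=0$ is not a minimiser, and $d_{q,n}<c_q$.

For the second claim, let $\alpha=\pi/2n$ and $h(\theta)=\cos\theta-\frac{\sin\alpha}n\cos n\theta$. Then
$$h'(\theta)=\sin\alpha\,\sin n\theta-\sin\theta.$$
This is non-positive on $[\alpha,\pi/2]$. It is non-negative on $[0,\alpha]$, because $\sin n\theta/\sin\theta=\sum_{j=0}^{n-1}\cos((n-1-2j)\theta)$ decreases there. Also $h(0)>0$ and $h(\pi/2)=0$. By symmetry, $\|h\|_\infty=h(\alpha)=\cos\alpha$. Thus $d_{\infty,n}\le\cos\alpha$. ∎

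**Theorem 5.**

(a) *Every subcritical representation has the property*

> **(O)** *for each $\chi\in\Sigma$ there is an odd $n\ge3$ with $\chi^n\in\Sigma$.*

(b) *If $E$ is of class $p$, $n\ge3$ is odd and $m(T)<\mu_{p,n}$, then $\chi^n\in\Sigma$ for every $\chi\in\Sigma$.*

*Proof.* (a) Suppose that (O) fails for $\chi$. Proposition 2 gives $M(T)\ge\kappa(E)$. If $E$ is of class $p$, then (2) holds for all $f,g\in\mathcal P$, so (3) gives $m(T)\ge2c_{p'}c_p=\kappa_p$. Hence $T$ is not subcritical.

(b) Suppose that $\chi\in\Sigma$ and $\chi^n\notin\Sigma$. Apply (2) with $f=\cos\theta+b\cos n\theta$ and arbitrary $g\in\mathcal P$. By (3), $c_p\le m(T)\,d_{p,n}$. Exchanging the choices of $f$ and $g$ gives $c_{p'}\le m(T)\,d_{p',n}$. Thus $m(T)\ge\mu_{p,n}$. ∎

## 4. Proofs of Theorems A, B and C

We return to $S=[0,\infty)$. We prove the conclusions of Theorems A and B for every semigroup with property (O). By Theorem 5(a), this suffices.

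**Lemma 6.** *Let $T$ be any semigroup and let $s_0>0$.*

(a) *If $T_t\to P$, then $P$ is a projection. For each $s>0$, the operator $I-T_s$ has kernel $PE$ and range $\ker P$.*

(b) *If $I-T_{s_0}$ has closed range and $\sigma(T_{s_0})\cap\mathbb T\subseteq\{1\}$, there is a projection $P$ onto $\ker(I-T_{s_0})$ with $T_t(I-P)\to0$.*

(c) *If $\Sigma\subseteq\{1\}$, then (Zero) holds. If in addition $I-T_{s_0}$ has closed range, then $T$ converges to a projection onto $\ker(I-T_{s_0})$.*

*Proof.* (a) The semigroup law gives $P^2=P=T_sP=PT_s$. The powers of $T_s|_{\ker P}$ tend to $0$, so $I-T_s$ is invertible on $\ker P$.

(b) By Lin's theorem, there is a projection $P$ onto $\ker(I-T_{s_0})$ with $I-P=(I-T_{s_0})V$ for a bounded operator $V$. For $t\ge ns_0$,
$$\|T_t(I-T_{s_0})\|\le C\,\|T_{s_0}^n(I-T_{s_0})\|.$$
The right-hand side tends to $0$ by the Katznelson–Tzafriri theorem.

(c) By Lemma 1(c), the last argument applies with any $h>0$ in place of $s_0$. This gives (Zero). If the range is closed, take $P$ from (b). Then
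$$(T_h-I)P=(T_{ns_0+h}-T_{ns_0})P\to0\qquad(n\to\infty).$$
So $T_hP=P$ for all $h$, and $T_t\to P$. ∎

**Lemma 7.** *Assume (O) and $\Sigma\not\subseteq\{1\}$. Then $\Sigma$ is infinite. For every measurable $J\subseteq[0,\infty)$ of positive measure, the set $\{\psi(h):\psi\in\Sigma,\ h\in J\}$ is dense in $\mathbb T$.*

*Proof.* Let $1\ne\chi\in\Sigma$. Since $\chi(s)=\chi^n(s/n)$, the character $\chi$ has infinite order. Iterating (O) shows that $\chi^q\in\Sigma$ for arbitrarily large integers $q$. So $\Sigma$ is infinite.

The closure of the range of $\chi$ is a closed subsemigroup of $\mathbb T$, and hence a subgroup. It is infinite, so it equals $\mathbb T$. Given $\varepsilon>0$, choose $t_1,\dots,t_k\ge0$ such that the points $\chi(t_j)$ are $\varepsilon$-dense in $\mathbb T$.

We may assume that $J$ has finite measure. By continuity of translation in $L^1(\mathbb R)$, for every large $q$ there is $s\in J$ with $s+t_j/q\in J$ for all $j$. Choose such a $q$ with $\chi^q\in\Sigma$. The points
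$$\chi^q(s+t_j/q)=\chi(s)^q\chi(t_j),\qquad j=1,\dots,k,$$
are again $\varepsilon$-dense. ∎

This argument does not require $\chi$ to be measurable.

**Proof of Theorem A.** If $T_t\to P$ with $P$ of finite rank, then $\|T_t-P\|<1$ for large $t$. So $T_t$ is quasi-compact.

Conversely, let $T_{s_0}$ be quasi-compact. We may assume $s_0>0$, since quasi-compactness of $I$ forces $\dim E<\infty$. The essential spectral radius of $T_{s_0}$ is less than $1$. Hence $I-T_{s_0}$ is Fredholm, and the Riesz projection $\Pi$ belonging to $\sigma(T_{s_0})\cap\mathbb T$ has finite rank. It commutes with $\mathcal A$, and $T_{s_0}^n(I-\Pi)\to0$.

If $\phi\circ T\in\Sigma$ and $R\in\mathcal A$, then
$$|\phi(R)|=|\phi(RT_{s_0}^n)|\le C\|R\Pi\|+o(1)\qquad(n\to\infty).$$
So $\phi$ factors through the finite-dimensional algebra $\mathcal A\Pi$, which has only finitely many characters. Thus $\Sigma$ is finite, and Lemma 7 gives $\Sigma\subseteq\{1\}$. By Lemma 6(c), $T$ converges to a projection onto the finite-dimensional space $\ker(I-T_{s_0})$. ∎

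**Proof of Theorem B.** (1) The two alternatives exclude each other. If $\Sigma\subseteq\{1\}$, then (Zero) holds by Lemma 6(c). For every $\psi=\phi\circ T\in\Sigma$ and all $t,h\geq0$,
$$|\psi(h)-1|=|\phi(T_{t+h}-T_t)|\le\|T_{t+h}-T_t\|.$$
Hence $\Delta(h)\ge|\psi(h)-1|$. If $\Sigma\not\subseteq\{1\}$, Lemma 7 now gives (Two).

(2) Necessity follows from Lemma 6(a) and the fact that $\Delta=0$ for a convergent semigroup. Conversely, the hypothesis excludes (Two). So $\Sigma\subseteq\{1\}$, and Lemma 6(c) applies.

(3) Assume (M) and (Two), so that $\Sigma\not\subseteq\{1\}$. Fix $\lambda\in\mathbb T\setminus\{\pm1\}$. The polynomials
$$Q_n(w)=\Bigl(\frac{1+\bar\lambda w}2\Bigr)^n+\Bigl(\frac{1+\lambda w}2\Bigr)^n$$
are real, and $Q_n(\lambda)\to1$. Choose $n_0$ with $|Q_n(\lambda)|>\frac12$ for $n\ge n_0$. By (M), the sets
$$J_n=\{s>0:\ \|T_{t_0}Q_n(T_s)\|\le\tfrac12\}$$
are measurable. For $\psi\in\Sigma$ and $s\in J_n$ we have $|Q_n(\psi(s))|\le\frac12$. If $n\ge n_0$, these values $\psi(s)$ avoid a neighbourhood of $\lambda$, so $J_n$ is null by Lemma 7.

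Now let $s>0$ with $\lambda\notin\sigma(T_s)$. Since $T_s$ is real, also $\bar\lambda\notin\sigma(T_s)$. Both $(I+\bar\lambda T_s)/2$ and $(I+\lambda T_s)/2$ then have spectral radius less than $1$. So $Q_n(T_s)\to0$, and $s$ lies in the null set $\bigcup_{n\ge n_0}J_n$. Letting $\lambda$ run through a countable dense set shows that $\mathbb T\subseteq\sigma(T_s)$ for almost every $s$.

If $I-T_s$ has closed range, then $\mathbb T\not\subseteq\sigma(T_s)$ by Lin's theorem. If this happens on a non-null set, (Two) is impossible, and $T$ converges by (2). The converse is Lemma 6(a). ∎

Testing $\sigma(T_s)$ on a large set of times, as in (3), has a precedent in the work of Latrach, Paoli and Simonnet on $C_0$-groups [9].

**Proof of Theorem C.** The claims about $\mu_p$ follow from Lemma 4. By Theorem 5(b), $\Sigma$ is invariant under third and fifth powers. In particular, (O) holds.

(1) By Lemma 1(c), the closed set $\sigma(T_s)\cap\mathbb T$ is also invariant under third and fifth powers. By Furstenberg's theorem it is finite or equal to $\mathbb T$. In the finite case, each of its points satisfies $\lambda^{3^i}=\lambda^{3^j}$ for some $i\ne j$, and so is a root of unity.

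(2) and (3). Necessity follows from Lemma 6(a), since a convergent periodic orbit is constant.

For sufficiency, suppose that every $I-T_{ns_0}$ has closed range. Lin's theorem gives $\mathbb T\not\subseteq\sigma(T_{s_0})$. By (1) and the spectral mapping theorem, there is $N\ge1$ such that $\tau=Ns_0$ satisfies $\sigma(T_\tau)\cap\mathbb T\subseteq\{1\}$. Lemma 6(b) gives a projection $P$ onto $\ker(I-T_\tau)$ with $T_t(I-P)\to0$.

Every vector in $PE$ has a $\tau$-periodic orbit. If all periodic orbits are constant, then $T_t\to P$. This proves (3).

If instead $I-T_\tau$ is Fredholm, then $P$ has finite rank. Since $T_\tau^k\to P$, the operator $T_\tau$ is quasi-compact. The proof of Theorem A used only (O), so it yields (2). ∎

## 5. Sharpness

**Proof of Theorem D.** (1) Choose $A,B$ with $BA=I$ and $\|A\|\|B\|\le c$. Let $R_s$ be the rotation of $\ell_2^2$ through the angle $s$. Put
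$$T_0=I,\qquad T_s=AR_sB\quad(s>0).$$
This is a semigroup bounded by $c$. It is Lipschitz continuous and of rank two on $(0,\infty)$. Thus it satisfies (M), each $I-T_s$ with $s>0$ is Fredholm, and $\Delta(h)\le ch$. Since $BT_sA=R_s$, it neither converges nor satisfies (Zero).

On $L^p(\mathbb T)$, or on $C(\mathbb T)$ with $p=\infty$, take
$$(Aw)(\theta)=\operatorname{Re}(we^{-i\theta}),\qquad Bx=2\int_0^{2\pi}x(\theta)e^{i\theta}\,\frac{d\theta}{2\pi}.\tag{5}$$
Then $BA=I$, $\|A\|=c_p$ and $\|B\|\le2c_{p'}$.

(2) If $\kappa(E)<\kappa_p$, then (1) gives a non-convergent semigroup containing compact operators with $m(T)<\kappa_p$. This contradicts Theorem A.

For the reverse inequality, replace $d\theta/2\pi$ in (5) by the uniform probability on $\{\pi j/n:0\le j<n\}$, where $n\ge2$. This gives a factorisation $B_nA_n=I$ through a space isometric to $\ell_p^n$. Uniform convergence of Riemann sums gives $\|A_n\|\to c_p$ and $\|B_n\|\to2c_{p'}$.

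An infinite-dimensional space of class $p$ contains $n$ disjoint positive unit vectors $e_j$. They span an isometric copy of $\ell_p^n$, and this copy is contractively complemented. For $p<\infty$, use norming functionals supported where the $e_j$ are supported. For $p=\infty$, extend the coordinate functionals by Hahn–Banach. Hence $\kappa(E)\le\|A_n\|\|B_n\|$ for every $n$, and so $\kappa(E)\le\kappa_p$.

(3) By transposition it suffices to treat $\ell_\infty^n$. Write $Aw=(\langle u_j,w\rangle)_j$ and $Bx=\sum_jx_jv_j$ with $u_j,v_j\in\ell_2^2$. If $BA=I$, then
$$2=\operatorname{tr}(BA)=\sum_j\langle u_j,v_j\rangle\le\|A\|\sum_j|v_j|.$$
The image of the unit cube under $B$ is the convex polygon $\sum_j[-v_j,v_j]$. It has at most $2n$ sides and perimeter $4\sum_j|v_j|$, and it lies in the disc of radius $\|B\|$. Its perimeter is at most that of the regular $2n$-gon inscribed in this disc, which is $4n\|B\|\sin(\pi/2n)$. Therefore
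$$\|A\|\|B\|\ge\frac2{n\sin(\pi/2n)}.$$
Equality holds for $A_n,B_n$: here $\|A_n\|=1$, and the polygon is a regular $2n$-gon with side $4/n$. ∎

On $\ell_\infty^2$ and $\ell_1^2$ the rotation $R_s$ has norm $|\cos s|+|\sin s|$, whose mean is $4/\pi$. So for $p\in\{1,\infty\}$ the threshold for $m(T)$ is already optimal in dimension two.

**Example 8.** Identify $L^p(0,1)$ with the functions on $\mathbb R$ satisfying $f(x+1)=-f(x)$. Let $W_r$ be translation by $r$. The isometric semigroup $(W_s)$ satisfies $\Delta\le2$ but not (Zero). So the constant $2$ in Theorem B is optimal.

Now let $F\subset(0,\infty)$ be finite and non-empty. Choose a $\mathbb Q$-linear map $\varphi\colon\mathbb R\to\mathbb Q$ that has no zero in $F$. After dividing $\varphi$ by a power of $2$, each $\varphi(s)$ with $s\in F$ has odd numerator in lowest terms. Put $T_s=W_{\varphi(s)}$.

Each $T_s$ is an isometry of finite order, so every $I-T_s$ has closed range. For $s\in F$, some power of $T_s$ equals $-I$. Hence $I-T_s$ is invertible for $s\in F$, and $T$ does not converge. This has three consequences:

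- condition (M) cannot be dropped from Theorem B(3);
- the condition on periodic orbits cannot be dropped from Theorem C(3);
- no prescribed finite set of times suffices in Theorem C(2).

The use of a $\mathbb Q$-linear time change is taken from [2, Section 2.5].

## 6. Complements

**Single operators.** The proof of Theorem C(1) also works for $S=\mathbb N_0$. Let $U$ be power-bounded on a space of class $p\ne2$, with
$$\liminf_{n\to\infty}\frac1n\sum_{k<n}\|U^k\|<\mu_p.$$
Then either $\mathbb T\subseteq\sigma(U)$, or $\sigma(U)\cap\mathbb T$ is a finite set of roots of unity.

**Other monoids.** Following [2], call $S$ *essentially divisible* if for all $s\in S$ and $n\geq1$ there are $t_1,t_2\in S$ with $nt_1=s+nt_2$. Let $T$ be a subcritical representation of such a monoid. Suppose that its *semigroup at infinity* $G$, the set of norm cluster points of the net $(T_s)$, is non-empty and compact. Then $T$ converges.

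Indeed, by [2, Theorem 2.4], $G$ is a group with an identity $P_\infty$, and $T_sP_\infty\in G$ for all $s$. If $\chi=\phi\circ T\in\Sigma$, then $\phi|_G$ is a $1$-Lipschitz group character, and it determines $\chi(s)=\phi(T_sP_\infty)$. By Arzelà–Ascoli and orthogonality there are only finitely many such characters, so $\Sigma$ is finite. Essential divisibility implies that non-trivial unitary characters have infinite order. Hence (O) gives $\Sigma\subseteq\{1\}$. In particular there is no non-trivial unimodular eigenvalue. For non-empty compact $G$, this is equivalent to convergence [2, Corollary 2.6].

**An open question.** For $p\neq2$, the best constant in Theorem C lies between $\mu_p$ and $\kappa_p$, the upper bound coming from Theorem D(1). We do not know whether it equals $\kappa_p$.
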